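\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Control}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\diam}{diam}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{A Short Proof of Stochastic Homogenization for Isotropic Diffusions in Large Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Fehrman's homogenization theorem for the Dirichlet problem associated to small, statistically isotropic random perturbations of Brownian motion in dimension three and higher. Like the original proof, it starts from the whole-space estimates of Sznitman and Zeitouni. Averaging a test function over one time step turns these estimates into an approximate Dynkin formula. This formula, applied to a barrier and then to a mollification of the limit, yields the theorem with an algebraic rate. No coupling, discretization of the process or tail estimate for the exit time is required. The parabolic problem is treated by the same argument.
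\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

This paper concerns the time and place at which a diffusion in random environment leaves a large domain of $\mathbb{R}^d$, for $d\geq 3$. The generator is
\begin{equation}\label{generator}
\frac{1}{2}\sum_{i,j=1}^d a_{ij}(x,\omega)\frac{\partial^2}{\partial x_i\partial x_j}+\sum_{i=1}^d b_i(x,\omega)\frac{\partial}{\partial x_i},
\end{equation}
where the random fields $A=(a_{ij})$ and $b=(b_i)$ are stationary, Lipschitz, of finite range and isotropic in law, and are uniformly close to the identity and to zero respectively. The hypotheses are listed in Section~\ref{preliminaries}. They are those of Sznitman and Zeitouni \cite{SZ}, who proved that in almost every environment the rescaled diffusion $\epsilon X_{t/\epsilon^2}$ converges in law to a Brownian motion of deterministic variance $\overline{\alpha}>0$.

The exit of the rescaled diffusion from a bounded domain $U$ is described, for $f\in\C(\partial U)$ and $g\in\C(\overline U)$, by the equation
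\begin{equation}\label{eq}
\left\{\begin{array}{ll}
\frac12\tr(A(\frac{x}{\epsilon},\omega)D^2u^\epsilon)+\frac1\epsilon b(\frac{x}{\epsilon},\omega)\cdot Du^\epsilon=g & \textrm{on}\;\;U,\\
u^\epsilon=f & \textrm{on}\;\;\partial U,
\end{array}\right.
\end{equation}
and the exit of the limiting Brownian motion by
\begin{equation}\label{hom}
\left\{\begin{array}{ll}
\frac{\overline\alpha}{2}\Delta\overline u=g & \textrm{on}\;\;U,\\
\overline u=f & \textrm{on}\;\;\partial U.
\end{array}\right.
\end{equation}
The aim is to give a simple proof of the following result of Fehrman \cite[Theorem~1.1]{F2}.

\begin{thm}\label{intro_main}
There is an event $\Omega_0$ of probability one with the following property. If $\omega\in\Omega_0$, if $U$ is a bounded domain with an exterior ball condition, and if $f\in\C(\partial U)$ and $g\in\C(\overline U)$, then $u^\epsilon\to\overline u$ uniformly on $\overline U$ as $\epsilon\to0$.
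\end{thm}

The proof is quantitative. In the next statement, $\sigma_f$ and $\sigma_g$ are the moduli of continuity of $f$ on $\partial U$ and of $g$ on $\overline U$.

\begin{thm}\label{intro_rate}
There is a deterministic $c>0$ such that, in the setting of Theorem~\ref{intro_main} and for all $\epsilon$ below a positive threshold determined by $\omega$ and $U$,
\begin{equation}\label{rate}
\norm{u^\epsilon-\overline u}_{\infty}\leq C\big((\norm{f}_\infty+\norm{g}_\infty)\epsilon^c+\sigma_f(\epsilon^c)+\sigma_g(\epsilon^c)\big).
\end{equation}
The constant $C$ does not depend on $\omega$, $\epsilon$, $f$ or $g$.
\end{thm}

For Lipschitz $g$, this gives the rates of \cite[Theorems~1.2 and~1.3]{F2}, where it is additionally assumed that the data are defined on $\mathbb{R}^d$ or that the domain is smooth.

The argument also covers, for $f,g\in\C(\overline U)$, the parabolic equation
\begin{equation}\label{par_eq}
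\left\{\begin{array}{ll}
u^\epsilon_t=\frac12\tr(A(\frac{x}{\epsilon},\omega)D^2u^\epsilon)+\frac1\epsilon b(\frac{x}{\epsilon},\omega)\cdot Du^\epsilon+g(x) & \textrm{on}\;\;Q=U\times(0,\infty),\\
u^\epsilon=f(x) & \textrm{on}\;\;\partial Q,
\end{array}\right.
\end{equation}
whose limit is
\begin{equation}\label{par_hom}
\overline u_t=\tfrac{\overline\alpha}{2}\Delta\overline u+g(x)\;\;\textrm{on}\;\;Q,\qquad \overline u=f(x)\;\;\textrm{on}\;\;\partial Q.
\end{equation}
The corresponding result is stated without a detailed proof in \cite[Theorem~1.4]{F2}.

\begin{thm}\label{intro_parabolic}
For $f,g\in\C(\overline U)$, Theorems~\ref{intro_main} and~\ref{intro_rate} remain true for the solutions of \eqref{par_eq} and \eqref{par_hom}, uniformly on $\overline U\times[0,\infty)$.
\end{thm}

The drift in \eqref{eq} has size $1/\epsilon$, and this causes the two difficulties identified in \cite{F2}. The mean exit time has no evident bound that is uniform in $\epsilon$, and the usual boundary barriers fail. Both come from the fact that the rescaled generator, applied to a fixed smooth function, blows up as $\epsilon\to0$.

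In \cite{F2}, the diffusion is coupled to a Brownian motion along a discrete sequence of times. A tail estimate for the exit time is proved at a second, larger scale, and Brownian exit times are estimated in enlarged domains. A chain of comparisons between continuous and discrete stopping times then leads from $u^\epsilon$ to $\overline u$ when $f=0$. The case $g=0$ is the subject of a separate paper \cite{F1}.

None of these steps is used here. Instead, the test function is modified. If $T_t$ is the whole-space semigroup of the rescaled diffusion, then its generator maps
\begin{equation}\label{idea}
\phi^\epsilon=\frac1h\int_0^hT_s\phi\;ds\qquad\textrm{to}\qquad\psi^\epsilon=\frac{T_h\phi-\phi}{h}.
\end{equation}
For a suitable step $h=h(\epsilon)$, the localization estimate of \cite{SZ} shows that $\phi^\epsilon$ is close to $\phi$, and the comparison with the heat semigroup in \cite{SZ} shows that $\psi^\epsilon$ is close to $\frac{\overline\alpha}{2}\Delta\phi$. The diffusion therefore obeys the Dynkin formula of Brownian motion, up to a small error, at every stopping time before its exit from $U$. One application of this formula, to the classical exterior ball barrier, removes both difficulties. A second application, to a mollification of $\overline u$, finishes the proof. Apart from textbook facts, the only input is Theorem~\ref{sz} below. It is the same input as in \cite{F2}, and it involves neither a domain nor a boundary value problem.

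The isotropic, perturbative regime was first analyzed on the lattice by Bricmont and Kupiainen \cite{BK}. In that setting, exit laws from balls were studied by Bolthausen and Zeitouni \cite{BZ}, and mean exit times, under a further symmetry, by Baur \cite{Baur}. The use of the estimates of \cite{SZ} at a scale somewhat below $1/\epsilon$, on an event supplied by the Borel--Cantelli lemma, follows \cite{SZ,F1,F2}.

The remaining tools are classical. The average \eqref{idea} is a basic device of semigroup theory. Its use in limit theorems for Markov processes is due to Kurtz, see \cite{K} and \cite[Chapter~4, Section~8]{EK}, and it acts here as a perturbed test function in the sense of Evans \cite{E}. Comparison with a mollified solution is standard in the error analysis of monotone schemes, see for instance Krylov \cite{Kr}. The contribution of this paper is the observation that these tools reduce the theorems of \cite{F2} to the estimates of \cite{SZ} at a single scale.

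Section~\ref{preliminaries} fixes the hypotheses, and Section~\ref{inductive} states the result quoted from \cite{SZ}. The Dynkin formula is proved in Section~\ref{section_dynkin} and applied to the barrier in Section~\ref{section_exit}. Theorems~\ref{intro_main} and~\ref{intro_rate} are proved in Section~\ref{section_main}, and Theorem~\ref{intro_parabolic} in Section~\ref{section_parabolic}.

\section{Preliminaries}\label{preliminaries}

\subsection{Notation}

The open ball of radius $r$ about $x$ is $B_r(x)$, and $B_r=B_r(0)$. The supremum norm $\norm{f}_\infty$ and the modulus
$$\sigma_f(r)=\sup\{\,\abs{f(x)-f(y)}\;|\;\abs{x-y}\leq r\,\}$$
are taken over the set on which $f$ is defined. The space $\C^3_b$ consists of the functions whose derivatives of orders zero to three are bounded and continuous, and $\norm{\phi}_{\C^3}$ is the largest of their supremum norms. For a path $X$, write $X^*_t=\sup_{s\leq t}\abs{X_s-X_0}$.

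Constants $C$ may vary between occurrences. They depend only on $U$ and on the deterministic parameters in this section and the next.

\subsection{The Random Environment}

Let $d\geq3$, and let $(\Omega,\mathcal F,\mathbb P)$ carry an ergodic group $\{\theta_y\}_{y\in\mathbb{R}^d}$ of measure-preserving maps. The symmetric matrix $A(x,\omega)$ and the vector $b(x,\omega)$ are jointly measurable and have the following properties.
\begin{enumerate}
\item[(A1)] $(A,b)(x+y,\omega)=(A,b)(x,\theta_y\omega)$ for all $x$, $y$ and $\omega$.
\item[(A2)] $A$ and $b$ are bounded and Lipschitz in $x$, uniformly in $\omega$, and $\nu^{-1}I\leq A\leq\nu I$ for some $\nu>1$.
\item[(A3)] For some $R>0$, the restrictions of $(A,b)$ to any two sets at distance at least $R$ are independent.
\item[(A4)] For each orthogonal matrix $O$ that preserves the union of the coordinate axes, the random fields $(A(Ox),b(Ox))_{x}$ and $(OA(x)O^t,Ob(x))_{x}$ are equal in law.
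\item[(A5)] $\abs{A-I}\leq\eta_0$ and $\abs{b}\leq\eta_0$, where $\eta_0$ is the constant of Theorem~\ref{sz}.
\end{enumerate}
The set $U$ is open and bounded. As in \cite{F2}, the exterior ball condition means that, for some $r_0>0$, each $z\in\partial U$ admits a point $z^*$ with
\begin{equation}\label{exterior}
\overline B_{r_0}(z^*)\cap\overline U=\{z\}.
\end{equation}
These hypotheses will be invoked together:
\begin{equation}\label{steady}
\textrm{(A1)--(A5) hold, and $U$ is open, bounded and satisfies \eqref{exterior}.}
\end{equation}

By (A2), the generator \eqref{generator} defines a strong Markov process with continuous paths whose semigroup preserves bounded continuous functions, see \cite{SV}. Its law and expectation, started from $x$, are $P_{x,\omega}$ and $E_{x,\omega}$.

For $\epsilon>0$, let $E^\epsilon_x$ be the expectation on path space for the law of $(\epsilon X_{t/\epsilon^2})_{t\geq0}$ under $P_{x/\epsilon,\omega}$. Under $E^\epsilon_x$, the canonical process $X$ is thus the rescaled diffusion started from $x$. It is convenient to allow $\epsilon=0$, with $E^0_x$ the expectation for Brownian motion of variance $\overline\alpha$, and with $u^0=\overline u$. Finally,
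$$\tau=\inf\{\,t\geq0\;|\;X_t\notin U\,\}.$$

\subsection{A Remark on the Representation of Solutions}

For fixed $\epsilon\geq0$ and $\omega$, ellipticity and the boundedness of the coefficients give $E^\epsilon_x(\tau)<\infty$, with no uniformity in $\epsilon$. Problems \eqref{eq} and \eqref{hom} have unique solutions in $W^{2,d}_{\mathrm{loc}}(U)\cap\C(\overline U)$, see \cite[Theorem~9.30]{GT}. For each stopping time $S\leq\tau$, they satisfy
\begin{equation}\label{rep}
u^\epsilon(x)=E^\epsilon_x\Big(u^\epsilon(X_S)-\int_0^Sg(X_s)\;ds\Big)\;\;\textrm{on}\;\;\overline U.
\end{equation}
For $S=\tau$ this is the usual representation formula, and the general case follows from the strong Markov property. Likewise, for $S\leq\tau\wedge t$, the solutions of \eqref{par_eq} and \eqref{par_hom} satisfy
\begin{equation}\label{par_rep}
u^\epsilon(x,t)=E^\epsilon_x\Big(u^\epsilon(X_S,t-S)+\int_0^Sg(X_s)\;ds\Big)\;\;\textrm{on}\;\;\overline Q.
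\end{equation}
The equations for $\overline u$ will be needed only in the sense of distributions.

\section{The Inductive Estimates and the Event of Full Probability}\label{inductive}

The parameters of \cite{SZ} are
\begin{equation}\label{parameters}
\beta\in\Big(0,\frac12\Big],\qquad a\in\Big(0,\frac{\beta}{1000d}\Big],\qquad\delta=\frac{5}{32}\beta.
\end{equation}
Given $c_0>0$ and a large multiple $L_0$ of five, the scales are
$$L_{n+1}=5\Big\lfloor\frac{L_n^a}{5}\Big\rfloor L_n\;\;\textrm{and}\;\;D_n=L_n\exp\big(c_0(\log\log L_n)^2\big),$$
so that $5L_n\leq L_{n+1}\leq L_n^{1+a}$. Attached to the scale $L_n$ are a deterministic effective variance $\alpha_n$, whose definition is not needed here, and the norm
$$\abs{F}_n=\norm{F}_\infty+L_n^\beta\sup_{x\neq y}\frac{\abs{F(x)-F(y)}}{\abs{x-y}^\beta}.$$
The next two statements are properties that a triple $(y,\omega,n)$ may or may not have. In the first, $\mathbf E$ denotes expectation over a standard Gaussian vector $Z$ in $\mathbb{R}^d$.

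\begin{con}\label{Holder}
Every $F:\mathbb{R}^d\to\mathbb{R}$ with $\abs{F}_n<\infty$ satisfies
$$\big|E_{y,\omega}(F(X_{L_n^2}))-\mathbf E(F(y+\sqrt{\alpha_n}L_nZ))\big|\leq L_n^{-\delta}\abs{F}_n.$$
\end{con}

\begin{con}\label{localization}
The bound $P_{y,\omega}(X^*_{L_n^2}\geq v)\leq\exp(-v/D_n)$ holds for all $v\geq D_n$.
\end{con}

The following is part of the induction statement of Sznitman and Zeitouni \cite[Theorem~1.1 and Section~6]{SZ}, which is also recalled in \cite[Section~3]{F2}.

\begin{thm}[Sznitman and Zeitouni]\label{sz}
The constants $c_0$, $L_0$ and $\eta_0>0$ can be chosen so that (A1)--(A5) imply the following for every $n\geq0$. First,
$$\frac1{2\nu}\leq\alpha_n\leq2\nu\;\;\textrm{and}\;\;\abs{\alpha_{n+1}-\alpha_n}\leq L_n^{-\frac{19}{10}\delta}.$$
Second, outside an event of probability at most $L_n^{-100d}$, Controls~\ref{Holder} and~\ref{localization} hold at $(y,\omega,n)$ for all $\abs{y}\leq30\sqrt dL_n$.
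\end{thm}

The result in \cite{SZ} is stronger. It has an exponent $M_0\geq100d$ in place of $100d$, and it bounds the full norm $\abs{\cdot}_n$ of the difference in Control~\ref{Holder}, multiplied by a cutoff equal to one on $\overline B_{30\sqrt dL_n}$.

The constants are now fixed as in Theorem~\ref{sz}. The homogenized variance is $\overline\alpha=\lim\alpha_n$, and summing the increments gives
\begin{equation}\label{alpha}
\abs{\alpha_n-\overline\alpha}\leq CL_n^{-\delta}.
\end{equation}

\begin{prop}\label{event}
Assume (A1)--(A5). There is an event $\Omega_0$ of probability one such that, for $\omega\in\Omega_0$ and all $n$ large depending on $\omega$, both controls hold at $(y,\omega,n)$ for every $y\in B_{L_n^2}$.
\end{prop}

\begin{proof}
Cover $B_{L_n^2}$ by $CL_n^d$ balls of radius $30\sqrt dL_n$. By stationarity and Theorem~\ref{sz}, the controls hold throughout these balls outside an event of probability $CL_n^{-99d}$. This is summable in $n$, so the Borel--Cantelli lemma applies.
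\end{proof}

Notice that $\Omega_0$ does not depend on $U$, $f$ or $g$.

\section{The Approximate Dynkin Formula}\label{section_dynkin}

For each $\epsilon$, only one scale is used. It is chosen so that the rescaled time step is small, while the error $L_n^{-\delta}$ of Control~\ref{Holder} is smaller still. Define
\begin{equation}\label{scale}
n=\min\{\,k\geq0\;|\;L_k^{1+\delta/3}\geq1/\epsilon\,\},\qquad h=(\epsilon L_n)^2,\qquad\gamma=\frac\delta4.
\end{equation}
Then $n\to\infty$ as $\epsilon\to0$ and, for all small $\epsilon$,
\begin{equation}\label{scale_bounds}
\overline U/\epsilon\subset B_{L_n^2},\qquad L_n^{-\delta}\leq h^{3/2},\qquad h^{1/2}\leq\epsilon D_n\leq\epsilon^\gamma.
\end{equation}
Indeed, the first two statements follow from $1/\epsilon\leq L_n^{1+\delta/3}$. For the third, the minimality of $n$ gives
$$\epsilon L_n\leq\epsilon L_{n-1}^{1+a}\leq\epsilon^{\frac{\delta-3a}{3+\delta}}.$$
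The last exponent is strictly larger than $\gamma$, because \eqref{parameters} implies $3a<\delta/100$ and $\delta<1/10$. In particular $L_n\leq1/\epsilon$, so the factor $D_n/L_n\geq1$ grows more slowly than any positive power of $1/\epsilon$. This proves \eqref{scale_bounds}.

Write $T_t\phi(x)=E^\epsilon_x(\phi(X_t))$. After rescaling, the two controls take the following form.

\begin{prop}\label{step}
Assume \eqref{steady} and let $\omega\in\Omega_0$. There is $\epsilon_0=\epsilon_0(\omega,U)\in(0,1)$ such that, for $0<\epsilon<\epsilon_0$, $\phi\in\C^3_b(\mathbb{R}^d)$ and $x\in\overline U$,
\begin{equation}\label{step_bound}
\sup_{0\leq s\leq h}\abs{T_s\phi(x)-\phi(x)}+\Big|\frac{T_h\phi(x)-\phi(x)}{h}-\frac{\overline\alpha}{2}\Delta\phi(x)\Big|\leq C\epsilon^\gamma\norm{\phi}_{\C^3}.
\end{equation}
\end{prop}

\begin{proof}
Choose $\epsilon_0$ so that \eqref{scale_bounds} and the conclusion of Proposition~\ref{event} hold whenever $\epsilon<\epsilon_0$. Both controls then hold at $(x/\epsilon,\omega,n)$. Normalize so that $\norm{\phi}_{\C^3}=1$.

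Integrating Control~\ref{localization} in $v$ gives $E^\epsilon_x(X^*_h)\leq2\epsilon D_n\leq2\epsilon^\gamma$, which bounds the first term of \eqref{step_bound}.

Since $\epsilon L_n\leq1$, the function $F=\phi(\epsilon\,\cdot)$ has $\abs{F}_n\leq C$. Control~\ref{Holder} therefore gives
$$\big|T_h\phi(x)-\mathbf E(\phi(x+\sqrt{\alpha_nh}\,Z))\big|\leq CL_n^{-\delta}\leq Ch^{3/2},$$
and Taylor's formula gives
$$\Big|\mathbf E(\phi(x+\sqrt{\alpha_nh}\,Z))-\phi(x)-h\frac{\alpha_n}{2}\Delta\phi(x)\Big|\leq Ch^{3/2}.$$
Add these bounds, divide by $h$, and use \eqref{alpha} to replace $\alpha_n$ with $\overline\alpha$. The second term of \eqref{step_bound} is then at most $Ch^{1/2}\leq C\epsilon^\gamma$.
\end{proof}

Kurtz's averaging device now converts this estimate for a single step into an estimate at stopping times.

\begin{prop}\label{dynkin}
Assume \eqref{steady}, and let $\omega\in\Omega_0$ and $0\leq\epsilon<\epsilon_0$. For $\phi\in\C^3_b(\mathbb{R}^d)$, $x\in\overline U$ and every stopping time $S\leq\tau$,
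$$\Big|\phi(x)-E^\epsilon_x\Big(\phi(X_S)-\int_0^S\frac{\overline\alpha}{2}\Delta\phi(X_s)\;ds\Big)\Big|\leq C\epsilon^\gamma\norm{\phi}_{\C^3}\big(1+E^\epsilon_x(S)\big).$$
\end{prop}

\begin{proof}
For $\epsilon=0$ this is Dynkin's formula. For $\epsilon>0$, let $\phi^\epsilon$ and $\psi^\epsilon$ be the bounded continuous functions defined in \eqref{idea}. The semigroup property gives, on all of $\mathbb{R}^d$ and for every $t\geq0$,
$$T_t\phi^\epsilon-\phi^\epsilon=\frac1h\Big(\int_t^{t+h}-\int_0^h\Big)T_s\phi\;ds=\frac1h\Big(\int_h^{t+h}-\int_0^t\Big)T_s\phi\;ds=\int_0^tT_s\psi^\epsilon\;ds.$$
By the Markov property, $\phi^\epsilon(X_t)-\int_0^t\psi^\epsilon(X_s)\,ds$ is therefore a continuous martingale. Since $S$ is integrable, optional stopping and dominated convergence yield
$$\phi^\epsilon(x)=E^\epsilon_x\Big(\phi^\epsilon(X_S)-\int_0^S\psi^\epsilon(X_s)\;ds\Big).$$
Up to time $S$ the path stays in $\overline U$. On that set, Proposition~\ref{step} bounds both $\abs{\phi^\epsilon-\phi}$ and $\abs{\psi^\epsilon-\frac{\overline\alpha}{2}\Delta\phi}$ by $C\epsilon^\gamma\norm{\phi}_{\C^3}$, and the claim follows.
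\end{proof}

\section{The Exit Time and Estimates Near the Boundary}\label{section_exit}

The error in Proposition~\ref{dynkin} contains the expectation of $S$, which has not yet been bounded uniformly in $\epsilon$. For a strictly superharmonic test function, this term can be absorbed.

\begin{prop}\label{barrier}
Assume \eqref{steady} and let $\omega\in\Omega_0$. There is $\epsilon_1=\epsilon_1(\omega,U)\in(0,\epsilon_0]$ such that, for $0\leq\epsilon<\epsilon_1$, $x\in\overline U$, $z\in\partial U$ and every stopping time $S\leq\tau$,
\begin{equation}\label{barrier_bound}
E^\epsilon_x\big(\abs{X_S-z}^2+S\big)\leq C(\abs{x-z}+\epsilon^\gamma).
\end{equation}
In particular, $E^\epsilon_x(\tau)\leq C$.
\end{prop}

\begin{proof}
With $z^*$ as in \eqref{exterior}, let
$$w(y)=\abs{y-z}^2+K\big(r_0^{-d}-\abs{y-z^*}^{-d}\big).$$
The set $\overline U$ lies in the annulus $r_0\leq\abs{y-z^*}\leq r_0+\diam U$. Hence, for a large $K$ independent of $z$,
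$$w(y)\geq\abs{y-z}^2\;\;\textrm{and}\;\;\frac{\overline\alpha}{2}\Delta w(y)=d\,\overline\alpha\big(1-K\abs{y-z^*}^{-d-2}\big)\leq-2\;\;\textrm{on}\;\;\overline U.$$
Multiply $w$ by a fixed smooth function of $y-z^*$ which equals one near this annulus and vanishes near $z^*$ and near infinity. Then $\norm{w}_{\C^3}\leq C$ uniformly in $z$, and $w(z)=0$ implies $w(x)\leq C\abs{x-z}$. Proposition~\ref{dynkin} gives
$$E^\epsilon_x\big(\abs{X_S-z}^2+2S\big)\leq C\abs{x-z}+C\epsilon^\gamma\big(1+E^\epsilon_x(S)\big).$$
Choose $\epsilon_1$ so that $C\epsilon_1^\gamma\leq1$ in this inequality, and subtract the finite quantity $E^\epsilon_x(S)$ from both sides.
\end{proof}

From now on, write $M=\norm{f}_\infty+\norm{g}_\infty$.

\begin{cor}\label{boundary}
Assume \eqref{steady}, and let $\omega\in\Omega_0$ and $0\leq\epsilon<\epsilon_1$. Then $\norm{u^\epsilon}_\infty\leq CM$. Moreover, if $0<r\leq1$ and $\epsilon^\gamma\leq r^3$, then
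$$\abs{u^\epsilon(x)-f(z)}\leq\sigma_f(r)+CMr\;\;\textrm{for all}\;\;x\in\overline U,\;z\in\partial U\;\;\textrm{with}\;\;\abs{x-z}\leq2r^3.$$
\end{cor}

\begin{proof}
Take $S=\tau$ in \eqref{rep}. The first bound follows from $E^\epsilon_x(\tau)\leq C$. For the second, observe that $\abs{f(y)-f(z)}\leq\sigma_f(r)+2Mr^{-2}\abs{y-z}^2$ for all $y\in\partial U$. By \eqref{barrier_bound},
\[
\abs{u^\epsilon(x)-f(z)}\leq\sigma_f(r)+2Mr^{-2}E^\epsilon_x\big(\abs{X_\tau-z}^2+\tau\big)\leq\sigma_f(r)+CMr.\qedhere
\]
\end{proof}

\section{The Proof of Homogenization and the Rate}\label{section_main}

Corollary~\ref{boundary} shows that $u^\epsilon$ and $\overline u$ are close in a boundary layer. Away from this layer, both will be compared with the same smooth function.

\begin{thm}\label{main}
Assume \eqref{steady}, and let $\omega\in\Omega_0$, $f\in\C(\partial U)$ and $g\in\C(\overline U)$. If $0<r\leq1$ and $0\leq\epsilon<\epsilon_1$ satisfy $\epsilon^\gamma\leq r^{10}$, then
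$$\norm{u^\epsilon-\overline u}_\infty\leq C\big(Mr+\sigma_f(r)+\sigma_g(r)\big).$$
\end{thm}

\begin{proof}
Set $\rho=r^3$ and $V=\{\,x\in U\;|\;d(x,\partial U)>\rho\,\}$. A point of $\overline U\setminus V$ is within distance $\rho$ of some $z\in\partial U$. Applying Corollary~\ref{boundary} to $u^\epsilon$ and to $u^0=\overline u$ gives
\begin{equation}\label{main_1}
\abs{u^\epsilon-\overline u}\leq2\sigma_f(r)+CMr\;\;\textrm{on}\;\;\overline U\setminus V.
\end{equation}

Fix a smooth probability density $\kappa$ with compact support in $B_1$. Extend $\overline u$ by zero outside $\overline U$, and let $\phi=\overline u*\kappa_\rho$, where $\kappa_\rho=\rho^{-d}\kappa(\cdot/\rho)$. Since $\norm{\overline u}_\infty\leq CM$, and since $\frac{\overline\alpha}{2}\Delta\phi=g*\kappa_\rho$ on $V$,
\begin{equation}\label{main_2}
\norm{\phi}_{\C^3}\leq CMr^{-9}\qquad\textrm{and}\qquad\Big|\frac{\overline\alpha}{2}\Delta\phi-g\Big|\leq\sigma_g(r)\;\;\textrm{on}\;\;V.
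\end{equation}
If $y\in\partial V$ and $z$ is a nearest point of $\partial U$, then $\phi(y)$ is an average of $\overline u$ over $B_\rho(y)\subset U\cap B_{2\rho}(z)$. By Corollary~\ref{boundary}, both $\phi(y)$ and $u^\epsilon(y)$ are within $\sigma_f(r)+CMr$ of $f(z)$. Thus
\begin{equation}\label{main_3}
\abs{u^\epsilon-\phi}\leq2\sigma_f(r)+CMr\;\;\textrm{on}\;\;\partial V.
\end{equation}

Now let $x\in V$, and let $S\leq\tau$ be the exit time from $V$. Subtracting the formula of Proposition~\ref{dynkin} from \eqref{rep}, and using \eqref{main_2},
$$\abs{u^\epsilon(x)-\phi(x)}\leq\sup_{\partial V}\abs{u^\epsilon-\phi}+\sigma_g(r)E^\epsilon_x(S)+CM\epsilon^\gamma r^{-9}\big(1+E^\epsilon_x(S)\big).$$
Here $E^\epsilon_x(S)\leq C$ by Proposition~\ref{barrier}, and $\epsilon^\gamma r^{-9}\leq r$. With \eqref{main_3}, this yields
\begin{equation}\label{main_4}
\abs{u^\epsilon-\phi}\leq C\big(Mr+\sigma_f(r)+\sigma_g(r)\big)\;\;\textrm{on}\;\;V.
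\end{equation}
The function $\phi$ does not depend on $\epsilon$, and \eqref{main_4} also holds for $\epsilon=0$. The triangle inequality gives the claim on $V$, and \eqref{main_1} gives it on the rest of $\overline U$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{intro_main} and~\ref{intro_rate}]
For $0<\epsilon<\epsilon_1$, take $r=\epsilon^{\gamma/10}$ in Theorem~\ref{main}. This proves \eqref{rate} with $c=\delta/40$. Its right side tends to zero with $\epsilon$, because $f$ and $g$ are continuous on compact sets.
\end{proof}

\section{The Parabolic Equation}\label{section_parabolic}

In this section $f,g\in\C(\overline U)$, and $u^\epsilon$ and $u^0=\overline u$ solve \eqref{par_eq} and \eqref{par_hom}. The preceding argument is applied to the process $Y_s=(X_s,t-s)$, which starts from $(x,t)\in\overline Q$ and leaves $Q$ at time $\tau\wedge t$. The estimates are uniform in $t$ because $E^\epsilon_x(\tau)\leq C$.

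\begin{proof}[Proof of Theorem~\ref{intro_parabolic}]
Let $\omega$, $r$ and $\epsilon$ be as in Theorem~\ref{main}, and set $\rho=r^3$.

\emph{The Dynkin formula.} Let $\phi\in\C^3_b(\mathbb{R}^{d+1})$ and $\epsilon>0$. The semigroup of $Y$ is $\hat T_s\phi(x,t)=T_s[\phi(\cdot,t-s)](x)$. Apply Proposition~\ref{step} to the functions $\phi(\cdot,t-s)$ for $0\leq s\leq h$, and expand in the time variable. This proves \eqref{step_bound} on $\overline U\times\mathbb{R}$, with $\hat T$ in place of $T$ and $\frac{\overline\alpha}{2}\Delta-\partial_t$ in place of $\frac{\overline\alpha}{2}\Delta$, since the additional error is at most $Ch\norm{\phi}_{\C^3}$ and $h\leq\epsilon^\gamma$. The proof of Proposition~\ref{dynkin} applies unchanged to $\hat T$. For $S\leq\tau\wedge t$, it gives
\begin{equation}\label{par_dynkin}
\Big|\phi(x,t)-E^\epsilon_x\Big(\phi(Y_S)+\int_0^S\Big(\phi_t-\frac{\overline\alpha}{2}\Delta\phi\Big)(Y_s)\;ds\Big)\Big|\leq C\epsilon^\gamma\norm{\phi}_{\C^3}.
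\end{equation}
For $\epsilon=0$, this follows from It\^o's formula.

\emph{The boundary estimate.} Let $(x,t)\in\overline Q$ lie within distance $2\rho$ of $(z,t')\in\partial Q$. Then
$$E^\epsilon_x\big(\abs{X_{\tau\wedge t}-z}^2+\tau\wedge t\big)\leq C\rho.$$
If $z\in\partial U$, this is \eqref{barrier_bound}. Otherwise $t'=0$ and $\tau\wedge t\leq2\rho$, and the bound follows from Proposition~\ref{dynkin} applied to $\abs{y-z}^2$, cut off away from $\overline U$. As in Corollary~\ref{boundary}, formula \eqref{par_rep} with $S=\tau\wedge t$ now gives
\begin{equation}\label{par_boundary}
\abs{u^\epsilon(x,t)-f(z)}\leq\sigma_f(r)+CMr.
\end{equation}
The same formula shows that $\abs{u^\epsilon}\leq CM$ on all of $\overline Q$.

\emph{Conclusion.} Let $V$ be the set of points of $Q$ at distance greater than $\rho$ from $\partial Q$. Extend $\overline u$ by zero, and let $\phi$ be its mollification at scale $\rho$ in $\mathbb{R}^{d+1}$. Then
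$$\norm{\phi}_{\C^3}\leq CMr^{-9}\qquad\textrm{and}\qquad\Big|\phi_t-\frac{\overline\alpha}{2}\Delta\phi-g\Big|\leq\sigma_g(r)\;\;\textrm{on}\;\;V.$$
By \eqref{par_boundary}, estimate \eqref{main_1} holds on $\overline Q\setminus V$ and \eqref{main_3} holds on $\partial V$. Subtracting \eqref{par_dynkin} from \eqref{par_rep}, with $S$ the exit time of $Y$ from $V$, gives \eqref{main_4} for both $u^\epsilon$ and $\overline u$. Therefore
$$\abs{u^\epsilon-\overline u}\leq C\big(Mr+\sigma_f(r)+\sigma_g(r)\big)\;\;\textrm{on}\;\;\overline U\times[0,\infty),$$
and the choice $r=\epsilon^{\gamma/10}$ proves the theorem.
\end{proof}

\end{document}
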